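\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Riemann-Sum Proof of Threshold Saturation\\ for Coupled Scalar Recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spatial coupling raises the threshold of a scalar density-evolution recursion to the potential threshold of the uncoupled system. Yedla, Jian, Nguyen, and Pfister proved this by introducing a one-sided system and a potential for the coupled chain, and by controlling the effect of a spatial shift with a Hessian bound.

This paper gives a shorter proof that needs none of these tools. We take the running maximum of a coupled fixed point and compare two Riemann sums. The outcome is the original theorem, with its constant $K_{f,g}$ replaced by a number no larger than $\min\{1,K_{f,g}\}$. The same computation yields the upper bound in the Maxwell saturation theorem and the extension to vector recursions.
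\end{abstract}

\section{Introduction}

Spatially-coupled (SC) low-density parity-check (LDPC) codes originate in~\cite{FZ}, and their belief-propagation thresholds were found in~\cite{LSCZ} to exceed those of the underlying block codes. Kudekar, Richardson, and Urbanke~\cite{KRU} explained this for regular ensembles on the binary erasure channel (BEC). They showed that, as the coupling width grows, the threshold tends to the maximum-a-posteriori threshold of the uncoupled ensemble. The effect is known as \emph{threshold saturation}.

Yedla, Jian, Nguyen, and Pfister~\cite{YJNP}, building on an idea from~\cite{TTK}, established it for general scalar density-evolution (DE) recursions. Their proof first bounds the chain by a one-sided system, whose fixed point is monotone by arguments from~\cite{KRU}. It then defines a potential for the whole chain, computes its change under a shift, bounds its Hessian, and applies Taylor's theorem. This method was refined in~\cite{Maxwell} and carried over to vector recursions in~\cite{Vector}. It is described in~\cite{Notes} as the simplest known, and it remains in use~\cite{KasaiBMS}.

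A second line of work passes through a spatial continuum~\cite{DJM,Waves,Kasai}. The theory of traveling waves in~\cite{Waves} needs only monotone update functions and gives width bounds free of their derivatives, so we claim no novelty for those features. Recently, Kasai~\cite[Lem.~3.1]{Kasai} gave a short identity for the potential at the endpoints of a monotone continuum profile. Its application to a discrete system goes through a capped auxiliary iteration and a discretization estimate.

In this paper, we prove~\cite[Thm.~1]{YJNP} at full strength by working directly with the given fixed point. The single-system potential is a difference of two integrals, and the running maximum of the fixed point supplies a partition for each. The recursion says that the upper sum of the first integral is at most the upper sum of the second. The second partition has mesh at most $1/w$, where $w$ is the coupling width, and the theorem follows. No outside result is used.

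Both steps have ancestors. Weighting an equation by the increments of its own profile is classical for traveling fronts (e.g.,~\cite{EM}), and it underlies the shift in~\cite{YJNP} and the spatial integration in~\cite{Waves}. The closest statement we know is Kasai's identity, whose proof moves the average across an integral just as we move it across a sum in~\eqref{eq:swap}. Monotone majorants appear as the one-sided system of~\cite{KRU} and the saturated profile of~\cite{BDM}. What we add is that a running maximum removes the need for any auxiliary recursion, and that upper Riemann sums remove the need for a coupled potential or a continuum limit.

\section{A Riemann-Sum Proof of Threshold Saturation}

This section recalls the setting of~\cite{YJNP} and then proves the theorem. All of the work is in Lemma~\ref{lem:key}.

\subsection{Single-System Potential}

\begin{definition}
A \emph{scalar admissible system} is a pair of $C^2$ functions $f:[0,1]^2\to[0,1]$ and $g:[0,1]\to[0,1]$ such that
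\begin{itemize}
\item $f(x;\epsilon)$ increases strictly in each argument on $(0,1]^2$,
\item $g'(x)>0$ on $(0,1)$, and
\item $f(0;\epsilon)=f(x;0)=g(0)=0$.
\end{itemize}
Its recursion is $x^{(\ell+1)}=f(g(x^{(\ell)});\epsilon)$.
\end{definition}

\begin{definition}
The \emph{potential} of the system is
\begin{align}
U(x;\epsilon)&\triangleq\int_0^x\bigl(t-f(g(t);\epsilon)\bigr)g'(t)\ud t\notag\\
&=\int_0^x t\,g'(t)\ud t-\int_0^{g(x)}f(y;\epsilon)\ud y. \label{eq:U}
\end{align}
\end{definition}

\begin{definition}
For $\epsilon\in[0,1]$, let
\[
u(\epsilon)\triangleq\sup\{s\in[0,1]\mid f(g(t);\epsilon)<t\ \ \forall\, t\in(0,s)\}.
\]
The \emph{energy gap} and the \emph{potential threshold} are
\begin{align*}
\Delta E(\epsilon)&\triangleq\min\nolimits_{x\in[u(\epsilon),1]}U(x;\epsilon),\\
\epsilon^*&\triangleq\sup\{\epsilon\in[0,1]\mid u(\epsilon)>0,\ \Delta E(\epsilon)\ge0\}.
\end{align*}
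\end{definition}

The first lemma only confirms that one may divide by the energy gap.

\begin{lemma}\label{lem:gap}
If $\epsilon<\epsilon^*$, then $\Delta E(\epsilon)>0$.
\end{lemma}
\begin{IEEEproof}
Choose $\epsilon'>\epsilon$ with $u(\epsilon')>0$ and $\Delta E(\epsilon')\ge0$. Since $f(y;\epsilon)<f(y;\epsilon')$ for $y>0$, we have $u(\epsilon)\ge u(\epsilon')>0$. For the same reason, \eqref{eq:U} gives $U(x;\epsilon)>U(x;\epsilon')\ge0$ on the compact interval $[u(\epsilon),1]$.
\end{IEEEproof}

\subsection{Coupled System}

\begin{definition}[cf.~\cite{KRU,YJNP}]
Fix integers $L\ge0$ and $w\ge1$, and let $\mathcal L=\{-L,\ldots,L+w-1\}$. Put $\epsilon_i=\epsilon$ for $|i|\le L$ and $\epsilon_i=0$ otherwise. The \emph{spatially-coupled system} holds $x_i^{(\ell)}=0$ for $i\notin\mathcal L$ and updates each $i\in\mathcal L$ by
\begin{equation}\label{eq:sc}
x_i^{(\ell+1)}=\frac1w\sum_{k=0}^{w-1}f\Biggl(\frac1w\sum_{j=0}^{w-1}g\bigl(x^{(\ell)}_{i+j-k}\bigr);\epsilon_{i-k}\Biggr).
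\end{equation}
\end{definition}

From now on, $\epsilon$ is fixed, and we abbreviate $f(y;\epsilon)$ and $U(x;\epsilon)$ to $f(y)$ and $U(x)$. Because $0\le f(y;\epsilon_i)\le f(y)$, every fixed point of~\eqref{eq:sc} satisfies
\begin{equation}\label{eq:sub}
x_i\le\frac1w\sum_{k=0}^{w-1}f\Biggl(\frac1w\sum_{j=0}^{w-1}g(x_{i+j-k})\Biggr)\quad\text{for all }i\in\mathbb Z.
\end{equation}

\begin{lemma}\label{lem:key}
Let $(x_i)_{i\in\mathbb Z}$ be a finitely supported sequence in $[0,1]$ that satisfies~\eqref{eq:sub}, and let $m=\max_i x_i$. Then
\[
m\le f(g(m))\qquad\text{and}\qquad U(m)\le\frac{g(m)\,f(g(m))}{w}.
\]
\end{lemma}
\begin{IEEEproof}
Define
\[
z_i=\max_{n\le i}x_n,\qquad y_i=\frac1w\sum_{j=0}^{w-1}g(z_{i+j}).
\]
In finitely many non-decreasing steps, $z_i$ goes from $0$ to $m$ and $y_i$ goes from $0$ to $g(m)$. For $n\le i$, we have $x_{n+j-k}\le z_{i+j-k}$. Applying~\eqref{eq:sub} at $n$ and maximizing over $n\le i$ therefore gives
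\begin{equation}\label{eq:z}
z_i\le\frac1w\sum_{k=0}^{w-1}f(y_{i-k}).
\end{equation}
For large $i$, this reads $m\le f(g(m))$.

The increments $d_i=g(z_i)-g(z_{i-1})$ are non-negative and sum to $g(m)$, so
\begin{equation}\label{eq:mesh}
y_i-y_{i-1}=\frac1w\sum_{k=0}^{w-1}d_{i+k}\le\frac{g(m)}{w}.
\end{equation}
Split the first integral in~\eqref{eq:U} at the points $z_i$ and use $t\le z_i$ on $[z_{i-1},z_i]$. Then apply~\eqref{eq:z}, and collect the coefficient of each $f(y_i)$ using~\eqref{eq:mesh}:
\begin{align}
\int_0^m t\,g'(t)\ud t\le\sum_i z_id_i
&\le\sum_i\frac{d_i}{w}\sum_{k=0}^{w-1}f(y_{i-k})\notag\\
&=\sum_i f(y_i)(y_i-y_{i-1}).\label{eq:swap}
\end{align}
Splitting the second integral at the points $y_i$ gives
\begin{equation}\label{eq:lower}
\int_0^{g(m)}f(y)\ud y\ge\sum_i f(y_{i-1})(y_i-y_{i-1}).
\end{equation}
Subtract~\eqref{eq:lower} from~\eqref{eq:swap}, use the bound in~\eqref{eq:mesh}, and telescope:
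\begin{align*}
U(m)&\le\sum_i\bigl(f(y_i)-f(y_{i-1})\bigr)(y_i-y_{i-1})\\
&\le f(g(m))\,\frac{g(m)}{w}.
\end{align*}
\end{IEEEproof}

The main result is now immediate. The peak of a non-zero fixed point must lie where the potential is at least the energy gap, while its potential is at most $1/w$. For comparison with~\cite{YJNP}, let
\[
K_{f,g}\triangleq\|g'\|_\infty+\|g'\|_\infty^2\|f'\|_\infty+\|g''\|_\infty .
\]

\begin{theorem}\label{thm:main}
Let $(f,g)$ be a scalar admissible system and let $\epsilon<\epsilon^*$. If
\begin{equation}\label{eq:width}
w>\frac{g(1)\,f(g(1);\epsilon)}{\Delta E(\epsilon)},
\end{equation}
then, for every $L$, the system~\eqref{eq:sc} has no fixed point other than $\bm 0$. In particular, this holds if $w>K_{f,g}/\Delta E(\epsilon)$ or if $w>1/\Delta E(\epsilon)$.
\end{theorem}
\begin{IEEEproof}
Suppose a fixed point has maximum $m>0$. Lemma~\ref{lem:key} gives $m\le f(g(m))$, whereas $f(g(t))<t$ on $(0,u(\epsilon))$. Hence $m\ge u(\epsilon)$, and
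\[
\Delta E(\epsilon)\le U(m)\le\frac{g(1)f(g(1))}{w},
\]
which contradicts~\eqref{eq:width}. The last claim holds because $f\le1$, $g(1)\le1$, and $g(1)=\int_0^1g'(t)\ud t\le K_{f,g}$.
\end{IEEEproof}

\begin{remark}\label{rem:conv}
Under~\eqref{eq:width}, the recursion converges to $\bm0$ from every initial vector. Indeed, the update preserves the componentwise order, so the iterates from the all-ones vector on $\mathcal L$ are non-increasing and dominate all others. By continuity, their limit is a fixed point.
\end{remark}

\begin{remark}\label{rem:hyp}
Lemma~\ref{lem:key} uses only that $f$ and $g$ are non-negative and non-decreasing, that $g$ is $C^1$, and that $g(0)=0$. Their domains can be any compact intervals starting at $0$ for which $f\circ g$ is defined. If both averages in~\eqref{eq:sc} use probability weights $p_0,\ldots,p_{w-1}$, the same proof applies with $\max_kp_k$ in place of $1/w$ in the final bound.
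\end{remark}

\section{Applications}

We first evaluate the width condition for LDPC codes. We then show that the argument also covers two later extensions of~\cite{YJNP}. Nothing in this section is needed for Theorem~\ref{thm:main}.

\subsection{Irregular LDPC Codes}

For the ensemble LDPC$(\lambda,\rho)$ with $\lambda(0)=0$ on the BEC, DE is the admissible system with $f(x;\epsilon)=\epsilon\lambda(x)$ and $g(x)=1-\rho(1-x)$. Here $g(1)f(g(1);\epsilon)\le\epsilon$, so Theorem~\ref{thm:main} and Remark~\ref{rem:conv} give the following.

\begin{corollary}
If $\epsilon<\epsilon^*$ and $w>\epsilon/\Delta E(\epsilon)$, then SC DE for this ensemble converges to $\bm0$.
\end{corollary}

\begin{example}
The $(3,6)$-regular ensemble has $\epsilon^*\approx0.4881$ and $K_{f,g}=25+50\epsilon$. For $\epsilon<\epsilon^*$, the bound $\epsilon/\Delta E(\epsilon)$ is thus more than $100$ times smaller than $K_{f,g}/\Delta E(\epsilon)$.
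\end{example}

For the generalized LDPC codes and intersymbol-interference channels treated in~\cite{YJNP}, the condition $w>1/\Delta E(\epsilon)$ suffices in the same way.

\subsection{Maxwell Saturation}

Let $f,g:[0,1]\to[0,1]$ be $C^1$, with $f$ non-decreasing and $g$ strictly increasing, and impose no condition at the origin. Define $U$ by the first line of~\eqref{eq:U}, and let $c$ be its largest minimizer. Fixed points of the terminated chain in~\cite{Maxwell}, extended by zero, still satisfy~\eqref{eq:sub}. Up to a rescaling of the intervals, the next statement therefore gives~\cite[Thm.~1]{Maxwell}.

\begin{corollary}
For each $\delta>0$ there is a $w_0$ such that, if $w>w_0$, every finitely supported solution of~\eqref{eq:sub} has maximum $m\le c+\delta$. If $c$ is not a limit of fixed points of $f\circ g$ lying above $c$, one can take $\delta=0$.
\end{corollary}
\begin{IEEEproof}
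We have $c\le f(g(c))$, since otherwise $U$ would be smaller just to the left of $c$. Suppose $m>c$. By monotonicity, the sequence $\max\{x_i,c\}$ also satisfies~\eqref{eq:sub}. Hence $\max\{x_i,c\}-c$ satisfies~\eqref{eq:sub} for the pair
\[
\tilde f(y)=f(y+g(c))-c,\qquad \tilde g(t)=g(t+c)-g(c),
\]
whose potential is $U(t+c)-U(c)$. Lemma~\ref{lem:key} and Remark~\ref{rem:hyp} give $m\le f(g(m))$ and $U(m)-U(c)\le1/w$. On $[c+\delta,1]$, the function $U-U(c)$ is bounded below by a positive constant, which proves the first claim.

For the second claim, we may assume $c<1$. Choose $\delta$ so that $t-f(g(t))$ has no zero in $(c,c+\delta]\subseteq[0,1]$. Its sign there is positive because $U>U(c)$ to the right of $c$. Thus $m\le f(g(m))$ excludes $m\in(c,c+\delta]$.
\end{IEEEproof}

\subsection{Coupled Vector Recursions}

Following~\cite{Vector}, let $f,g:[0,1]^r\to[0,1]^r$ be continuous, vanish at $\bm0$, and preserve the componentwise order $\preceq$. Assume $\nabla F=Df$ and $\nabla G=Dg$, where $D$ is a positive diagonal matrix and $F(\bm0)=G(\bm0)=0$. Put $\ip ab=a^{\intercal}Db$ and
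\[
H(x)=\ip{x}{g(x)}-G(x),\qquad U(x)=H(x)-F(g(x)).
\]
The coupled system is~\eqref{eq:sc} with vector entries, where $f(\cdot\,;\epsilon_i)$ means $f$ for $|i|\le L$ and $\bm0$ otherwise.

\begin{corollary}
If $U(x)>\operatorname{tr}(D)/w$ at every non-zero fixed point of $f\circ g$, then the coupled system has no non-zero fixed point.
\end{corollary}
\begin{IEEEproof}
For $a\preceq b$, integration along the segment from $a$ to $b$ gives $G(b)-G(a)\ge\ip{g(a)}{b-a}$, and similarly for $F$. Hence
\begin{equation}\label{eq:vec}
\begin{aligned}
H(b)-H(a)&\le\ip{b}{g(b)-g(a)},\\
F(b)-F(a)&\ge\ip{f(a)}{b-a}.
\end{aligned}
\end{equation}
These are the bounds used on each subinterval in~\eqref{eq:swap} and~\eqref{eq:lower}. Given a coupled fixed point, repeat the proof of Lemma~\ref{lem:key} with componentwise maxima and with products read as $\ip{\cdot}{\cdot}$. This gives $m\preceq f(g(m))$ and
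\[
U(m)\le\ip{g(m)}{f(g(m))}/w\le\operatorname{tr}(D)/w.
\]
If $a\preceq b=f(g(a))$, then~\eqref{eq:vec} shows that
\[
U(b)-U(a)\le\ip{b-f(g(a))}{g(b)-g(a)}=0.
\]
The single-system iterates from $m$ therefore increase to a fixed point $x\succeq m$ with $U(x)\le U(m)\le\operatorname{tr}(D)/w$. The hypothesis forces $x=\bm0$, so $m=\bm0$.
\end{IEEEproof}

\section{Conclusions}

Threshold saturation for scalar recursions follows from one inequality: the single-system potential at the peak of any coupled fixed point is at most $1/w$. Its proof takes a running maximum, exchanges two finite sums, and compares the upper and lower Riemann sums of a monotone function. This recovers the theorem of~\cite{YJNP} with a smaller constant, and the same steps handle non-zero minimizers and vector recursions.

\end{document}
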